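\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ind}[1]{{\mathds{1}_{{#1}}}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Cov}{Cov}

\title[Dimension-free estimates on arbitrary lattices]
{On discrete Hardy--Littlewood maximal functions\\ over ellipsoids and on arbitrary lattices:\\ dimension-free estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on every lattice $L\subset\RR^d$, the maximal function over Euclidean balls of radii $r\ge C\sqrt d\,\eta(L)$ is bounded on $\ell^p(L)$ for $p\in(1,\infty]$, with a constant depending only on $p$. Here $\eta(L)$ is the smoothing parameter. For $p\ge2$ one may replace $L$ in the threshold by any sublattice of corank $O(\sqrt d)$. Both the threshold and the corank are of optimal order. For the discrete Gaussian averages and $p\ge 2$ no threshold is needed on any lattice.
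\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and statement of the results}
Stein \cite{Ste2} proved that the Hardy--Littlewood maximal function over Euclidean balls is bounded on $L^p(\RR^d)$, $p>1$, independently of $d$. A linear change of variables gives the same bound for all ellipsoids. In $\ZZ^d$ this change of variables alters the lattice, so the full discrete counterpart of Stein's theorem concerns balls in an arbitrary lattice. For a lattice $L\subset\RR^d$ of rank $d$ and $r>0$ let
\[
\calM_r^Lf(x)=\frac1{|B_r\cap L|}\sum_{y\in B_r\cap L}f(x-y),\qquad x\in L.
\]

The case $L=\ZZ^d$ is now understood. Bourgain, Mirek, Stein and Wr\'obel obtained dimension-free bounds for $r\ge cd$ in \cite{BMSW3}, and for dyadic radii and $p\ge2$ in \cite{BMSW2}. All radii and all $p>1$ were recently treated by Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} and by Jin and Su \cite{JS}. See also \cite{MSW} for Gaussian averages on $\ZZ^d$, and \cite{Nik} for bodies invariant under permutations and sign changes. These works depend on the product structure or the symmetries of $\ZZ^d$.

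For general ellipsoids we know of only two results, both from \cite{BMSW1}. A comparison principle gives dimension-free bounds for the dilates that contain a cube of side comparable to $d$. On the other hand, there are ellipsoids with semi-axes between $1/\sqrt2$ and $1$ whose maximal operators have norm at least $c_p(\log d)^{1/p}$. Our aim is to locate the scale at which one behavior gives way to the other, without assuming any symmetry.

This scale is governed by the \emph{smoothing parameter} of Micciancio and Regev \cite{MR},
\[
\eta(L)=\min\Big\{s>0\colon \sum_{w\in L^*\setminus\{0\}}e^{-\pi s^2|w|^2}\le\frac12\Big\}.
\]
In fact only a part of the lattice has to be smooth. Let $A\ge1$, and let $L'\subseteq L$ be a sublattice of rank $N\ge1$ spanning a subspace $V$. We call $L'$ \emph{$A$-admissible} if the orthogonal projection $\Lambda$ of $L$ onto $V^\perp$ is an orthogonal sum of lattices whose ranks $n_i$ satisfy
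\begin{equation}\label{eq:adm}
\sum_in_i^2\le AN.
\end{equation}
The lattice $L$ itself is admissible, the sum being empty. So is every sublattice of corank at most $\sqrt{AN}$.

\begin{theorem}\label{thm:main}
For every $A\ge1$ there is $C_A>0$ with the following property. Let $L\subset\RR^d$ be a lattice with an $A$-admissible sublattice $L'$. Then
\begin{equation}\label{eq:main}
\big\|\sup_{r\ge C_A\sqrt d\,\eta(L')}|\calM_r^Lf|\big\|_{\ell^p(L)}\le C_{p,A}\|f\|_{\ell^p(L)},
\end{equation}
with $C_{p,A}$ independent of $d$, $L$ and $L'$, in each of the following cases:
\begin{enumerate}[label*={\arabic*}.]
\item $p\in[2,\infty]$;
\item $p\in(1,\infty]$ and the supremum is restricted to $r\in2^{\ZZ}$;
\item $p\in(1,\infty]$ and all $n_i$ are equal to $1$; in particular, $p\in(1,\infty]$ and $L'=L$.
\end{enumerate}
\end{theorem}

For example, the reverse Minkowski theorem \cite{RS2} gives $\eta(L)\le10(\log d+2)$ for every self-dual lattice. For all such lattices we may therefore take $r\ge C\sqrt d\log(2d)$. In $\ZZ^d$ the theorem reads as follows.

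\begin{corollary}\label{cor:ell}
Let $\varrho=C\sqrt{d\log(2d)}$ with a large absolute constant $C$, and let $E\subset\RR^d$ be a centered ellipsoid. The maximal function of the averages over $tE\cap\ZZ^d$, $t\ge1$, is bounded on $\ell^p(\ZZ^d)$ by a constant depending only on $p$ in each of the following cases:
\begin{enumerate}[label*={\arabic*}.]
\item $p>1$ and $E\supseteq B_\varrho$;
\item $p>1$, the axes of $E$ are the coordinate axes, and at least half of the semi-axes have length at least $\varrho$;
\item $p\ge2$ and $E\supseteq B_\varrho\cap W$ for a coordinate subspace $W$ of codimension at most $\sqrt d/2$.
\end{enumerate}
\end{corollary}

In the last two cases the remaining directions are unrestricted, so the number of lattice points need not be comparable to the volume. These directions are controlled by the Gaussian averages
\[
D_s^Lf(x)=\frac1{\rho_s(L)}\sum_{y\in L}\rho_s(y)f(x-y),\qquad \rho_s(y)=e^{-\pi|y|^2/s^2},\quad\rho_s(L)=\sum_{y\in L}\rho_s(y),
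\]
for which no threshold is needed.

\begin{theorem}\label{thm:gauss}
Let $L$ be any lattice.
\begin{enumerate}[label*={\arabic*}.]
\item If $p\in[2,\infty]$, then $\|\sup_{s>0}|D_s^Lf|\|_{\ell^p}\le2^{2/p}\|f\|_{\ell^p}$.
\item If $p\in(1,\infty]$ and $s_{j+1}\ge\sqrt2\,s_j$ for all $j$, then $\|\sup_j|D_{s_j}^Lf|\|_{\ell^p}\le C_p\|f\|_{\ell^p}$, where $C_p$ depends only on $p$.
\item If $p\in(1,\infty)$ and $L$ has an orthogonal basis, then $\|\sup_{s>0}|D_s^Lf|\|_{\ell^p}\le\frac p{p-1}\|f\|_{\ell^p}$.
\end{enumerate}
\end{theorem}

Thus for $p\ge2$ the failure found in \cite{BMSW1} is caused by the sharp cutoff alone. Our last result shows that both hypotheses of Theorem \ref{thm:main} have the right order of magnitude.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that the following holds for all $p\in(1,\infty)$.
\begin{enumerate}[label*={\arabic*}.]
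\item For every large $d$ there is a lattice $L\subset\RR^d$ for which the operator $\sup_{r\ge\sqrt d\,\eta(L)/20}|\calM_r^Lf|$ has norm at least $c(\log d)^{1/p}$ on $\ell^p(L)$.
\item For every large $A$, every $d\ge d(A)$ and every $B>0$ there is a lattice $L\subset\RR^d$ with a sublattice $L'$ of rank $N$ and corank at most $\sqrt{AN}$, for which $\sup_{r\ge B\sqrt d\,\eta(L')}|\calM_r^Lf|$ has norm at least $c(\log A)^{1/p}$ on $\ell^p(L)$.
\end{enumerate}
\end{theorem}

\subsection{The Gaussian averages}
Theorem \ref{thm:gauss} is proved in Section \ref{sec:2}. In place of pointwise estimates for the multipliers of $D_s^L$ we use two correlation inequalities. The first says that the multipliers decrease in $s$; it is due to Regev and Stephens-Davidowitz \cite{RS1}. We derive both by the duplication method of Ginibre \cite{Gin}.

Part 1 combines this monotonicity with a duality argument, Lemma \ref{lem:mono}. Maximal inequalities for positivity-preserving operators under monotonicity assumptions have recently been obtained in this way by Langowski, Mirek, Wright and Wr\'obel \cite{LMWW}, and we claim no novelty for that lemma. Parts 2 and 3 use Rota's dilation \cite{Rota}, together with the bootstrap of \cite{DR} and Jacobi's product formula respectively. The latter formula is used for other purposes in \cite{HNW}.

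\subsection{The passage to balls}
In Section \ref{sec:3} we bound the indicator of a ball by a Gaussian times a nonnegative band-limited function of $|x|^2$. This majorant is an exact superposition of Gaussians with complex variances, lying in a sector that we can make as narrow as we wish. Complex Gaussians also appear in the saddle-point analysis of \cite{HNW}. Here the band limitation removes the minor arcs and all error terms. Along $V$ we transfer the complex Gaussians to the heat semigroup, and across $V$ we take absolute values and apply Theorem \ref{thm:gauss}. Condition \eqref{eq:adm} is what provides a matching lower bound for $|B_r\cap L|$. The counterexamples are constructed in Section \ref{sec:4}.

Several questions are left open. For $L=\ZZ^d$, Theorem \ref{thm:main} covers only $r\gtrsim\sqrt{d\log (2d)}$, so it does not contain the results of \cite{HNW,JS}. We do not know whether the logarithm in Corollary \ref{cor:ell} is necessary. We have not been able to extend part 1 of Theorem \ref{thm:gauss} to $p<2$; such an extension would give \eqref{eq:main} for all $p>1$. Nothing is proved here about weak type $(1,1)$.

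\subsection{Notation}
\begin{enumerate}[label*={\arabic*}.]
\item $B_r$ is the closed centered Euclidean ball of radius $r$.
\item The dual $L^*$, the covolume $\det L$ and $\eta(L)$ are computed in the span of $L$. The length of a shortest nonzero vector is $\lambda_1(L)$.
\item We write $X\lesssim_\delta Y$ if $X\le C_\delta Y$, and $X\simeq_\delta Y$ if also $Y\lesssim_\delta X$. Implied constants never depend on the dimension or on the lattice.
\item $\gamma_z(v)=z^{-N/2}e^{-\pi|v|^2/z}$ for $\Rea z>0$ and $v$ in a Euclidean space of dimension $N$. Thus $\int\gamma_z=1$ and $\gamma_z*\gamma_{z'}=\gamma_{z+z'}$.
\end{enumerate}

\section{Estimates for the Gaussian maximal function: all scales}\label{sec:2}

The multiplier of $D_s=D_s^L$ is
\[
\mathfrak m_s(\xi)=\frac1{\rho_s(L)}\sum_{x\in L}\rho_s(x)\cos(2\pi\xi\cdot x).
\]
It is strictly positive by the Poisson summation formula.

\begin{proposition}\label{prop:mult}
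For every lattice, every $\xi$ and all $0<s\le s'$ we have
\begin{equation}\label{eq:mult}
\mathfrak m_{s'}(\xi)\le\mathfrak m_s(\xi)\qquad\text{and}\qquad\mathfrak m_{\sqrt2s}(\xi)\le\mathfrak m_s(\xi)^2.
\end{equation}
\end{proposition}

We postpone the proof to the end of the section and first deduce Theorem \ref{thm:gauss}.

\subsection{Some preparatory estimates}

\begin{lemma}\label{lem:mono}
Let $T_1,\dots,T_J$ be convolutions with probability measures on $L$, whose multipliers are nonnegative and decrease with the index. Then $\|\max_j|T_jf|\|_{\ell^2}\le2\|f\|_{\ell^2}$.
\end{lemma}

\begin{proof}
By linearization and duality it suffices to prove $\|F\|_{\ell^2}\le2\|U_J\|_{\ell^2}$, where $a_j\ge0$, $F=\sum_jT_ja_j$ and $U_j=\sum_{i\le j}a_i$. Put $T_{J+1}=0$ and $\Pi_j=T_j-T_{j+1}$. The operators $\Pi_j$ are positive semidefinite, $\sum_j\Pi_j\le I$, and $F=\sum_j\Pi_jU_j$. By the Cauchy--Schwarz inequality,
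\[
\|F\|_{\ell^2}^2=\sum_j\langle\Pi_jU_j,F\rangle\le\Big(\sum_j\langle\Pi_jU_j,U_j\rangle\Big)^{1/2}\|F\|_{\ell^2}.
\]
Summing by parts and using $T_ja_j\ge0$ and $0\le U_j\le U_J$, we obtain
\[
\|F\|_{\ell^2}^2\le\sum_j\langle\Pi_jU_j,U_j\rangle=\sum_j\langle T_ja_j,U_j+U_{j-1}\rangle\le2\langle F,U_J\rangle.
\]
The claim follows.
\end{proof}

\begin{lemma}[Rota \cite{Rota}]\label{lem:rota}
Let $\kappa_1,\dots,\kappa_J$ be probability measures on $L$, and let $K_j$ be the convolution with $\kappa_1*\dots*\kappa_j$. Put $R_j=K_j^*K_j$, $R_0=I$ and $R_{J+1}=0$. Then for $p\in(1,\infty)$
\[
\big\|\max_j|R_jf|\big\|_{\ell^p}\le\frac p{p-1}\|f\|_{\ell^p},\qquad
\Big\|\Big(\sum_{j=0}^J|(R_j-R_{j+1})f|^2\Big)^{1/2}\Big\|_{\ell^p}\lesssim_p\|f\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
Give $(X_0,Y_1,\dots,Y_J)$ the product of the counting measure and the measures $\kappa_j$, and let $X_j=X_0+Y_1+\dots+Y_j$. The $\sigma$-algebras $\mathcal F_j=\sigma(X_j,Y_{j+1},\dots,Y_J)$ are $\sigma$-finite and decreasing. Translation invariance gives $\EE[f(X_0)|\mathcal F_j]=K_jf(X_j)$, and $\EE[K_jf(X_j)|X_0]=R_jf(X_0)$. Apply the inequalities of Doob and Burkholder, and then condition on $X_0$.
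\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}
By continuity in $s$ and monotone convergence we may consider finitely many parameters $s_1<\dots<s_J$. Part 1 follows from \eqref{eq:mult}, Lemma \ref{lem:mono} and interpolation with $p=\infty$.

For part 2 put $\alpha_j=-\log\mathfrak m_{s_j}\ge0$ and $\alpha_0=0$. By \eqref{eq:mult} we have $\alpha_{j+1}\ge2\alpha_j$. Take for $\kappa_j$ the kernel of $D_{s_j}$ in Lemma \ref{lem:rota}. Then $R_j$ has multiplier $e^{-2A_j}$, where $A_j=\alpha_1+\dots+\alpha_j\in[\alpha_j,2\alpha_j]$. Let $\Delta_l=R_l-R_{l+1}$ for $0\le l\le J$, and $\Delta_l=0$ otherwise. Since $\sum_l\Delta_l=I$, we have
\begin{equation}\label{eq:split}
\max_j|D_{s_j}f|\le\max_j|R_jf|+\sum_{k\in\ZZ}S_kf,\qquad
S_kf=\Big(\sum_{j=1}^J|(D_{s_j}-R_j)\Delta_{j+k}f|^2\Big)^{1/2}.
\end{equation}
The multiplier of $D_{s_j}-R_j$ is bounded by $3\alpha_je^{-\alpha_j}$. That of $\Delta_l$ is bounded by $e^{-2\alpha_l}$, and also by $2\alpha_{l+1}$ if $l<J$. For $l=j+k$ their product is therefore at most
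\[
3\cdot2^{-k}\alpha_le^{-2\alpha_l}\quad\text{if }k\ge0,\qquad\qquad12\cdot2^k\alpha_j^2e^{-\alpha_j}\quad\text{if }k<0.
\]
The sequence $(\alpha_j)$ is lacunary, so Plancherel's theorem gives
\begin{equation}\label{eq:L2}
\|S_kf\|_{\ell^2}\lesssim2^{-|k|}\|f\|_{\ell^2}.
\end{equation}

Suppose that part 2 holds for some $p_0\in(1,2]$, as it does for $p_0=2$. The map $(g_j)\mapsto((D_{s_j}-R_j)g_j)$ is bounded on $\ell^1(L;\ell^1)$. It is also bounded on $\ell^{p_0}(L;\ell^\infty)$, because $D_{s_j}$ and $R_j$ preserve positivity. Hence it is bounded on $\ell^q(L;\ell^2)$, where $1/q=(1+1/p_0)/2$. Lemma \ref{lem:rota} now gives $\|S_kf\|_{\ell^q}\lesssim_{p_0}\|f\|_{\ell^q}$. Interpolating with \eqref{eq:L2} and summing in \eqref{eq:split}, we obtain part 2 for all $p\in(q,2]$. Since $1-1/q=(1-1/p_0)/2$, iteration reaches every $p>1$.

For part 3 consider first $L=a\ZZ$, and put $q=e^{-\pi a^2/s^2}$. Jacobi's product formula gives
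\[
\mathfrak m_s(\xi)=\prod_{n\ge1}\big(1-\pi_n(s)+\pi_n(s)\cos^2(\pi a\xi)\big),\qquad \pi_n(s)=\frac{4q^{2n-1}}{(1+q^{2n-1})^2}.
\]
The numbers $\pi_n(s)\in(0,1)$ are summable in $n$ and increase with $s$. Let $\omega_n$ be independent and uniform in $[0,1]$, and put $\nu(s)=|\{n\colon\omega_n\le\pi_n(s)\}|$. Then $\nu(s)$ is almost surely finite and nondecreasing, and $D_s=\EE[(B^*B)^{\nu(s)}]$, where $B$ is the convolution with $(\delta_0+\delta_a)/2$. Do this independently in each direction of an orthogonal basis. We get $D_{s_j}=\EE[K_j^*K_j]$, where for each $\omega$ the operators $K_j$ are as in Lemma \ref{lem:rota}. That lemma and Minkowski's inequality complete the proof. \qed

\subsection{The correlation inequality}
Let $\mathcal N$ be the cone of functions
\[
\psi(x)=Q(x,x)+\sum_ic_i\big(1-\cos(w_i\cdot x)\big),
\]
where $Q$ is a positive semidefinite symmetric bilinear form, $c_i\ge0$, and the sum is finite.

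\begin{lemma}[after Ginibre \cite{Gin}]\label{lem:gin}
Let $\Gamma$ be a lattice and $\psi,\varphi\in\mathcal N$, where the quadratic part of $\psi$ is positive definite. Under the probability measure on $\Gamma$ proportional to $e^{-\psi}$ we have $\Cov(\cos(2\pi\xi\cdot x),\varphi(x))\le0$ for every $\xi$.
\end{lemma}

\begin{proof}
The covariance is a positive multiple of the absolutely convergent sum
\[
\sum_{x,y\in\Gamma}\big(\cos(2\pi\xi\cdot x)-\cos(2\pi\xi\cdot y)\big)\big(\varphi(x)-\varphi(y)\big)e^{-\psi(x)-\psi(y)}.
\]
Substitute $x=a+b$ and $y=a-b$. Then $(a,b)$ runs over the union of the sets $\mathcal C\times\mathcal C$, where $\mathcal C$ is a coset of $\Gamma$ in $\frac12\Gamma$. The first factor equals $-2\sin(2\pi\xi\cdot a)\sin(2\pi\xi\cdot b)$. For any $\psi\in\mathcal N$,
\begin{align*}
\psi(a+b)-\psi(a-b)&=4Q(a,b)+2\sum_ic_i\sin(w_i\cdot a)\sin(w_i\cdot b),\\
-\psi(a+b)-\psi(a-b)&=-2\psi(a)-2\psi(b)+2\sum_ic_i(1-\cos(w_i\cdot a))(1-\cos(w_i\cdot b)).
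\end{align*}
Products and exponentials of positive semidefinite kernels are positive semidefinite. So the summand is $-2$ times a positive semidefinite kernel in $(a,b)$, and its sum over each $\mathcal C\times\mathcal C$ is nonpositive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
By Lemma \ref{lem:gin}, the expectation of $\cos(2\pi\xi\cdot x)$ under the measure proportional to $e^{-\psi-\lambda\varphi}$ is nondecreasing in $\lambda\ge0$. The choice $\varphi(x)=|x|^2$ gives the first inequality.

For the second, let $b_1,\dots,b_d$ be a basis of $L^*$. On $\Gamma=L\oplus L$ take
\[
\psi(u,v)=\frac{\pi(|u|^2+|v|^2)}{2s^2},\qquad\varphi(u,v)=\sum_{i=1}^d\big(1-\cos(\pi b_i\cdot(u-v))\big).
\]
At $\lambda=0$ the expectation of $\cos(2\pi\xi\cdot u)$ is $\mathfrak m_{\sqrt2s}(\xi)$. As $\lambda\to\infty$ the measure becomes conditioned on $u-v\in2L$, that is, on $(u,v)=(x+y,x-y)$ with $x,y\in L$. There $e^{-\psi}=\rho_s(x)\rho_s(y)$, so the expectation tends to $\mathfrak m_s(\xi)^2$.
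\end{proof}

\section{Estimates for the maximal function over balls}\label{sec:3}

Replacing $L'$ by $L\cap V$ does not change $\Lambda$ and does not increase $\eta(L')$. After a dilation we may thus assume that $L'=L\cap V$ and $\eta(L')=1$. Write $y=(y_V,y_\perp)\in V\times V^\perp$. For $u\in\Lambda$ the fiber $L_u=\{y\in L\colon y_\perp=u\}$ is a translate of $L'$. By \eqref{eq:adm} we have $N\simeq_Ad$.

Put $e_s(u)=\pi|u|^2/s^2$, and let $\mu(s)$ be its mean under the probability measure $\rho_s(u)/\rho_s(\Lambda)$ on $\Lambda$. For a lattice $\Gamma$ of rank $n$, Poisson summation gives $\rho_{\sqrt2s}(\Gamma)\le2^{n/2}\rho_s(\Gamma)$. This says that $\EE e^{e_s/2}\le2^{n/2}$ on $\Gamma$, whence $\EE e_s^2\lesssim n^2$. The components of $u$ in the summands of $\Lambda$ are independent. So by \eqref{eq:adm} both the mean and the variance of $e_s$ on $\Lambda$ are $O(AN)$. By Chebyshev's inequality, with $\sigma=C\sqrt{AN}$,
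\begin{equation}\label{eq:cheb}
\sum_{u\in\Lambda\colon|e_s(u)-\mu(s)|\le\sigma}\rho_s(u)\ge\frac12\rho_s(\Lambda)\qquad\text{for all }s>0.
\end{equation}
Given $r>0$, choose by continuity $s=s(r)$ such that
\begin{equation}\label{eq:s}
b_0:=\frac{\pi r^2}{s^2}=\frac N2+\mu(s)+\sigma.\qquad\text{Then}\qquad s(r)\simeq_A\frac r{\sqrt d}.
\end{equation}
The main term in both of our estimates will be
\[
\mathcal Z=e^{b_0}s^NN^{-1/2}\rho_s(\Lambda).
\]

We define operators from functions on $L$ to functions on $V\times\Lambda$, and back, by
\[
\mathcal Ef(v,u)=\det L'\sum_{y\in L_u}\gamma_1(v-y_V)f(y),\qquad\mathcal RF(x)=\int_V\gamma_1(x_V-v)F(v,x_\perp)\,\dif v.
\]
Let $P_\zeta$ be the convolution with $\gamma_\zeta$ in the variable $v$, and let $P_*^\theta F=\sup_{|\arg\zeta|\le\theta}|P_\zeta F|$. The operator $D_s^\Lambda$ acts in the variable $u$.

\begin{proposition}\label{prop:upper}
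Let $\theta\in(0,1]$ and $s(r)\ge4$. For finitely supported $f\ge0$ and $x\in L$,
\[
\det L'\sum_{y\in B_r\cap L}f(x-y)\lesssim_\theta\mathcal Z\cdot\mathcal R\big(D_{s(r)}^\Lambda P_*^\theta\mathcal Ef\big)(x).
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
There is $s_A\ge4$ such that $\det L'\cdot|B_r\cap L|\gtrsim_A\mathcal Z$ whenever $s(r)\ge s_A$.
\end{proposition}

Let us grant these two propositions for the moment. We shall also use the Poisson summation formula in the form
\begin{equation}\label{eq:poisson}
\Big|\det L'\sum_{y\in L'}\gamma_z(v+y)-1\Big|\le\sum_{w\in(L')^*\setminus\{0\}}e^{-\pi\Rea z\,|w|^2}\le2^{-\Rea z},\qquad\Rea z\ge1,\ v\in V.
\end{equation}
The last step holds because $\eta(L')=1$ and $\sum a_w^t\le(\sum a_w)^t$ for $a_w\ge0$ and $t\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $p<\infty$, and that $f\ge0$ is finitely supported. For every $p\in(1,\infty)$ there is $\theta\in(0,1]$ such that the maximal function over the sector $|\arg\zeta|\le\theta$ of any symmetric diffusion semigroup is bounded on $L^p$; see \cite[Theorem 7]{Cow} and \cite[Chapter III]{Ste1}. Applying this to the heat semigroup on the disjoint union of all the spaces $\RR^N$, we see that $P_*^\theta$ is bounded on $L^p(V\times\Lambda)$ by a constant depending only on $p$.

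Give $L$ the counting measure multiplied by $\det L'$. By \eqref{eq:poisson} with $z=1$, the operators $\mathcal E$ and $\mathcal R$ have norm at most $3/2$ on $L^1$ and on $L^\infty$, hence on $L^p$. Choose $C_A$ so that $r\ge C_A\sqrt d$ implies $s(r)\ge s_A$. For such $r$ the two propositions give
\[
\calM_r^Lf\lesssim_{p,A}\mathcal R\big(D_{s(r)}^\Lambda P_*^\theta\mathcal Ef\big).
\]
Since $\mathcal R$ preserves positivity, we may take the supremum over $r$ inside it. It remains to apply Theorem \ref{thm:gauss} to $\Lambda$ for each fixed $v$. Cases 1 and 3 follow from parts 1 and 3. In case 2, by \eqref{eq:s}, the parameters $s(r)$ split into $O_A(1)$ sequences of the kind considered in part 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
Write $E=\{x\colon|Tx|\le1\}$ and $L=T\ZZ^d$. The averages over $tE\cap\ZZ^d$ become the operators $\calM_t^L$. In each case there is a coordinate subspace $W$ with $B_\varrho\cap W\subseteq E$ such that $L'=T(W\cap\ZZ^d)$ is $1$-admissible. In the first two cases all $n_i$ are equal to $1$.

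The restriction of $T$ to $W$ has norm at most $1/\varrho$, so $\eta(L')\le\eta(\ZZ^N)/\varrho$. If $\pi s^2=\log(8N)$, then
\[
\Big(\sum_{n\in\ZZ}e^{-\pi s^2n^2}\Big)^N\le\Big(1+\frac3{8N}\Big)^N\le\frac32.
\]
Hence $\eta(\ZZ^N)\lesssim\sqrt{\log(2d)}$, and the threshold in \eqref{eq:main} is at most $1$.
\end{proof}

\subsection{Some preparatory estimates}
Put $b(u)=b_0-e_s(u)$ and $U(v,u)=\pi|v|^2/s^2-b(u)$, so that $B_r=\{U\le0\}$. Let
\[
z_\tau=\frac{s^2}{1+i\tau},\qquad\text{so that}\qquad\Rea z_\tau=\frac{s^2}{1+\tau^2},\qquad|z_\tau|^{N/2}=s^N(1+\tau^2)^{-N/4}.
\]
If $\Psi(t)=\int\psi(\tau)e^{-i\tau t}\dif\tau$, with $\psi$ bounded and supported in $[-R,R]$, then
\begin{equation}\label{eq:rep}
e^{-U}\Psi(U)=e^{b_0}\rho_s(u)\int_{-R}^R\psi(\tau)e^{i\tau b(u)}z_\tau^{N/2}\gamma_{z_\tau}(v)\,\dif\tau,
\end{equation}
and
\begin{equation}\label{eq:tau}
\int_{-R}^R|z_\tau|^{N/2}\dif\tau\lesssim_Rs^NN^{-1/2}.
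\end{equation}
For $\delta\in(0,1]$ let
\[
\Phi_\delta(t)=\int_{-\delta}^\delta(1-|\tau|/\delta)e^{-|\tau|}e^{-i\tau t}\dif\tau.
\]
This is a positive multiple of the convolution of a Fej\'er kernel with $(1+t^2)^{-1}$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_\delta(t)\simeq_\delta(1+t^2)^{-1}.
\end{equation}

\begin{lemma}\label{lem:minor}
There are $R\ge1$, $c>0$ and a real function $\Psi$ as above, all depending only on $A$, with the following properties. First, $\Psi(t)\le e^t\ind{t\le0}$ for all $t$. Second, if $X$ has the Gamma distribution with shape $N/2$, then
\[
\EE\Psi(X-b)\ge cN^{-1/2}\qquad\text{for all }b\in[N/2,N/2+2\sigma].
\]
\end{lemma}

\begin{proof}
Fix a nonzero smooth $h$ supported in $(-1/4,0)$ with $0\le h(t)\le e^t$. Multiply its Fourier transform by $\chi(\tau/R)$, where $\chi$ is smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$. The resulting real functions $h_R$ tend to $h$ in the Schwartz space. So $|h-h_R|\le\varepsilon_R\Phi_1$ with $\varepsilon_R\to0$. The function $\Psi=h_R-\varepsilon_R\Phi_1$ then satisfies
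\[
h-2\varepsilon_R\Phi_1\le\Psi\le h.
\]
By Stirling's formula, the density $t^{N/2-1}e^{-t}/\Gamma(N/2)$ of $X$ is $\gtrsim_AN^{-1/2}$ on $[N/2-1/4,N/2+2\sigma]$. For $N\ge2$ it is $\lesssim N^{-1/2}$ everywhere. Hence $\EE h(X-b)\gtrsim_AN^{-1/2}$ and $\EE\Phi_1(X-b)\lesssim N^{-1/2}$, the latter being trivial for $N=1$. It suffices to take $R$ large.
\end{proof}

\subsection{All together}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\delta=\theta/2$. Since $(1+t^2)e^t\le1$ for $t\le0$, \eqref{eq:Phi} gives $\ind{B_r}\lesssim_\theta e^{-U}\Phi_\delta(U)$. We insert \eqref{eq:rep} and sum over each fiber before taking absolute values. This bounds the left-hand side of the proposition by a constant times
\[
e^{b_0}\int_{-\delta}^\delta|z_\tau|^{N/2}\sum_{u\in\Lambda}\rho_s(u)\Big|\det L'\sum_{y\in L_u}\gamma_{z_\tau}(y_V)f(x-y)\Big|\,\dif\tau.
\]
For $|\tau|\le\delta$ we have $\Rea z_\tau\ge8$. Thus $\zeta=z_\tau-2$ satisfies $\Rea\zeta\ge\frac12\Rea z_\tau$ and $|\operatorname{Im}\zeta|=|\tau|\Rea z_\tau\le\theta\Rea\zeta$, so $|\arg\zeta|\le\theta$. Since $\gamma_{z_\tau}=\gamma_1*\gamma_\zeta*\gamma_1$, the expression inside the absolute value equals
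\[
\int_V\gamma_1(x_V-v)\,P_\zeta\mathcal Ef(v,x_\perp-u)\,\dif v.
\]
We bound $|P_\zeta\mathcal Ef|$ by $P_*^\theta\mathcal Ef$, sum over $u$, and use \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $u$ with $|e_s(u)-\mu(s)|\le\sigma$. Then $b(u)\in[N/2,N/2+2\sigma]$ by \eqref{eq:s}. With $\Psi$ from Lemma \ref{lem:minor} we have $\ind{B_r}\ge e^{-U}\Psi(U)$. If $s^2\ge1+R^2$, then \eqref{eq:rep}, \eqref{eq:poisson}, \eqref{eq:tau} and $\int\gamma_z=1$ give
\[
\det L'\cdot|B_r\cap L_u|\ge\int_Ve^{-U}\Psi(U)\,\dif v-O_A\big(e^{b_0}\rho_s(u)s^NN^{-1/2}\,2^{-s^2/(1+R^2)}\big).
\]
Under the density $\gamma_{s^2}$ the variable $\pi|v|^2/s^2$ has the law of $X$. So the integral equals
\[
e^{b_0}\rho_s(u)s^N\,\EE\Psi(X-b(u))\ge c\,e^{b_0}\rho_s(u)s^NN^{-1/2}.
\]
If $s\ge s_A$ with $s_A$ large, the error is at most half of this lower bound. Summing over $u$ and using \eqref{eq:cheb} completes the proof.
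\end{proof}

\section{Lower bounds: the threshold and the corank}\label{sec:4}

\subsection{Some preparatory estimates}

\begin{lemma}\label{lem:test}
Let $\chi$ be a homomorphism from $L$ to an abelian group, and let $g_1,\dots,g_k$ be distinct elements of that group. Suppose that $\chi=g_j$ on a proportion at least $\kappa>0$ of $B_{r_j}\cap L$, for each $j$. Then $\max_j|\calM_{r_j}^Lf|$ has norm at least $\kappa k^{1/p}$ on $\ell^p(L)$.
\end{lemma}

\begin{proof}
Let $r_*=\max_jr_j$, and choose $y_j\in B_{r_j}\cap L$ with $\chi(y_j)=g_j$. Let $f$ be the indicator of $\ker\chi\cap B_R$. Then $\calM_{r_j}^Lf\ge\kappa$ on $y_j+(\ker\chi\cap B_{R-2r_*})$, and these $k$ sets are disjoint. Since $\ker\chi$ is a lattice in its span, $|\ker\chi\cap B_{R-2r_*}|/|\ker\chi\cap B_R|\to1$ as $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:siegel}
For every large $\nu$ there is a lattice $\Gamma\subset\RR^\nu$ with
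\[
\det\Gamma=1,\qquad\lambda_1(\Gamma)>\frac{\sqrt\nu}5,\qquad\sum_{w\in\Gamma^*\setminus\{0\}}e^{-4\pi|w|^2}\le\frac14.
\]
\end{lemma}

\begin{proof}
Siegel's mean value theorem \cite{Sie} states that $\EE\sum_{u\in\Gamma\setminus\{0\}}g(u)=\int g$ for a random lattice $\Gamma$ of covolume one. The lattice $\Gamma^*$ has the same law as $\Gamma$. Now use Markov's inequality, the bound $|B_{\sqrt\nu/5}|\le(2\pi e/25)^{\nu/2}$, and $\int e^{-4\pi|w|^2}\dif w=2^{-\nu}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}, part 1}
We embed the example of \cite{BMSW1} in a lattice with a small smoothing parameter. Let $k=\lfloor\sqrt d\rfloor$ and $\nu=d-k$, and take $\Gamma$ from Lemma \ref{lem:siegel}. Choose
\[
\frac{\sqrt d}{10}\le l_1<\dots<l_k<\frac{\sqrt{2d}}{10},
\]
and let $\Gamma_0=\bigoplus_jl_j\ZZ\subset\RR^k$. For a linear map $T\colon\RR^\nu\to\RR^k$ put
\[
L=\{(v+Tu,u)\colon v\in\Gamma_0,\ u\in\Gamma\},\qquad\text{so that}\qquad L^*=\{(w,w'-T^{\mathsf t}w)\colon w\in\Gamma_0^*,\ w'\in\Gamma^*\}.
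\]
Let $T$ send a basis of $\Gamma$ to independent uniform points of $\prod_j[0,l_j)$. For $w\in\Gamma_0^*\setminus\{0\}$ the vector $T^{\mathsf t}w$ is then uniform modulo $\Gamma^*$. Hence, for large $d$,
\[
\EE\sum_{y\in L^*\setminus\{0\}}e^{-4\pi|y|^2}\le\frac14+2^{-\nu}\prod_{j=1}^k\Big(1+\frac{l_j}2\Big)\le\frac14+2^{-\nu}d^{k/2}\le\frac12.
\]
Fix $T$ with $\eta(L)\le2$. Then $l_1\ge\sqrt d\,\eta(L)/20$.

Since $\lambda_1(\Gamma)>l_k$ and $l_k<\sqrt2\,l_1$, the set $B_{l_j}\cap L$ consists of $0$ and the vectors $\pm l_ie_i$ with $i\le j$. Let $m=\lfloor\log_2k\rfloor$. The vectors $l_ie_i$ are part of a basis of $L$. So there is a homomorphism $\chi\colon L\to\ZZ^m$ that sends $l_ie_i$ to the $n$-th basis vector whenever $2^{n-1}\le i<2^n$ and $n\le m$. It takes this value at $2^{n-1}$ of the $2^{n+1}-1$ points of $B_{l_{2^n-1}}\cap L$. Lemma \ref{lem:test} gives the lower bound $m^{1/p}/4$. \qed

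\subsection{Proof of Theorem \ref{thm:sharp}, part 2}
We take $L=L'\oplus\Lambda$ with $L'=\varepsilon\ZZ^N$. As $\varepsilon\to0$ we have $\eta(L')\to0$. Also, the projection to $\Lambda$ of the uniform measure on $B_r\cap L$ converges to the probability measure proportional to
\begin{equation}\label{eq:W}
W(e^{-t}|u|^2),\qquad\text{where}\quad W(a)=(1-2a/N)_+^{N/2}\quad\text{and}\quad e^{-t}=\frac N{2r^2}.
\end{equation}
The identity $1-x-y=(1-x)(1-y)-xy$ gives, for $a,a'\ge0$,
\begin{equation}\label{eq:repel}
W(a)\le e^{-a},\qquad W(a+a')\le W(a)W(a')e^{-2aa'/N}.
\end{equation}
The last factor makes two large orthogonal components of $u$ repel each other. We shall use it to make the summands of $\Lambda$ nonzero one at a time.

\begin{lemma}\label{lem:block}
There are absolute constants $0<c_1<1<C_1$ with the following property. Let $\nu$ be large, let $N\ge C_1\nu$, and let $\Gamma$ be as in Lemma \ref{lem:siegel}. Then the function
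\[
F(t)=\log\sum_{u\in\Gamma\setminus\{0\}}W(e^{-t}|u|^2)
\]
takes every value in $[-\nu,\nu]$. Whenever $|F(t)|\le\nu$,
\begin{equation}\label{eq:block}
e^{-t}\lambda_1(\Gamma)^2\ge c_1\nu\qquad\text{and}\qquad c_1\nu\le F'(t)\le C_1\nu.
\end{equation}
\end{lemma}

\begin{proof}
Some translate of $[-5,5]^\nu$ contains at least $10^\nu$ points of $\Gamma$. Taking differences, we see that so does $B_{10\sqrt\nu}$. Since $W(a)\ge e^{-2a}$ for $a\le N/4$, at $e^{-t}=1/200$ we have $e^{F(t)}\ge(10^\nu-1)e^{-\nu}>e^\nu$. The function $e^F$ is continuous and nondecreasing, and it vanishes near $-\infty$. This proves the first assertion. It also shows that $|F(t)|\le\nu$ forces $e^{-t}\ge1/200$, which gives the first bound in \eqref{eq:block}.

With $a=e^{-t}|u|^2$ we have $e^FF'=\sum_{u\ne0}a|W'(a)|$. As $|W'|\ge W$, the lower bound for $F'$ follows. For the upper bound, a packing argument gives $|\Gamma\cap B_{l\sqrt\nu}|\le(1+10l)^\nu$, and hence $\sum_ue^{-a/4}\le e^{C\nu}$. Moreover $|W'(a)|\le e^{-a/2}$. So for a large absolute constant $K$, the terms with $a>K\nu$ contribute at most $e^{-\nu}\le e^F$. For $a\le K\nu\le N/4$ we have $|W'(a)|\le2W(a)$. Thus $F'\le2K\nu+1$.
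\end{proof}

Let $R\ge2$ be a large absolute integer and $M$ a large absolute constant. Fix $k\ge1$, and let $d$ be large in terms of $k$. Put
\[
m=\lceil M\sqrt d\rceil,\qquad n_j=R^jm,\qquad N=d-\sum_{j=1}^kn_j,\qquad h=\frac{c_1^2m}{2C_1N},\qquad G_j=\frac{c_1n_jh}2.
\]
Then $N\ge d/2$, and $h\to0$ as $d\to\infty$. Since $m^2\ge M^2N$, we can choose $M$ so that $G_j\ge10\cdot2^j$ for all $j$.

Let $\Gamma_j$ be a dilate of the lattice of rank $n_j$ in Lemma \ref{lem:block}, and let $F_j$ be the corresponding function. A dilation translates $F_j$ and preserves \eqref{eq:block}, so we may arrange that $F_j(jh)=G_j$. As $kh$ is small, \eqref{eq:block} and continuity show that $|F_j|\le n_j$ on $[0,kh]$. Hence \eqref{eq:block} holds for all $j$ throughout this interval. Let $\Lambda$ be the orthogonal sum of $\Gamma_1,\dots,\Gamma_k$.

Fix $j$ and take $t=jh$. By \eqref{eq:block},
\begin{equation}\label{eq:Fi}
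F_i(t)\le-G_i\quad\text{for }i>j,\qquad\qquad F_i(t)\le2C_1(j-i)n_ih\quad\text{for }i<j.
\end{equation}
If $R$ is large, then $\sum_{i<j}2C_1(j-i)n_ih\le G_j/2$. For $I\subseteq\{1,\dots,k\}$, let $Z_I$ be the total weight \eqref{eq:W} of those $u\in\Lambda$ whose nonzero components are exactly the $u_i$ with $i\in I$. Thus $Z_{\{j\}}=e^{G_j}$. By \eqref{eq:repel} and \eqref{eq:Fi},
\[
\sum_{I\not\ni j}Z_I\le\prod_{i\ne j}\big(1+e^{F_i(t)}\big)\le2^je^{G_j/2}\prod_{i>j}\big(1+e^{-G_i}\big)\le\frac{e^{G_j}}{50}.
\]
If $j\in I$, then \eqref{eq:repel} and the first bound in \eqref{eq:block} give
\[
Z_I\le e^{G_j}\prod_{i\in I\setminus\{j\}}\exp\Big(F_i(t)-\frac{2c_1^2n_in_j}N\Big)\le e^{G_j}\prod_{i\in I\setminus\{j\}}e^{-G_i}.
\]
For $i>j$ the last step follows directly from \eqref{eq:Fi}. For $i<j$ we used that $2C_1jh\le c_1^2n_j/N$ and $c_1^2n_in_j/N\ge G_i$. Hence $\sum_{I\ni j}Z_I\le\frac{51}{50}e^{G_j}$. So with probability at least $9/10$ the component $u_j$ is the only nonzero one.

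By \eqref{eq:repel} we have $W(4a)\le e^{-3a}W(a)$. The vectors in $2\Gamma_j$ therefore carry at most half of $Z_{\{j\}}$. A random homomorphism $\Gamma_j\to\ZZ/2\ZZ$ takes the value $1$ at any given vector outside $2\Gamma_j$ with probability $1/2$. So some homomorphism $\chi_j$ equals $1$ on a set carrying at least a quarter of $Z_{\{j\}}$.

Define $\chi\colon L\to(\ZZ/2\ZZ)^k$ by $\chi(v,u)=(\chi_1(u_1),\dots,\chi_k(u_k))$, and let $r_j$ correspond to $t=jh$ in \eqref{eq:W}. If $\varepsilon$ is small, then $r_j\ge B\sqrt d\,\eta(L')$ for every $j$, and $\chi$ equals the $j$-th basis vector on at least a fifth of $B_{r_j}\cap L$. Lemma \ref{lem:test} gives the lower bound $k^{1/p}/5$.

Finally, the corank of $L'$ is at most $2R^km\le4MR^k\sqrt d$. This is at most $\sqrt{AN}$ provided that $32M^2R^{2k}\le A$, which allows $k\ge c\log A$ for large $A$. \qed

\end{document}
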